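\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Aloc}{A^{\mathrm{loc}}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
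\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{Virasoro Constraints for Toric Bundles: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coates, Givental and Tseng showed that a grading-respecting loop group operator carries the total descendant potential of several copies of the base of a toric bundle to that of the total space. We give a short proof, which also identifies the operator: it is Givental's operator for the equivariant theory of the fiber, with the Chern classes of the bundle substituted for the equivariant parameters. There are two steps: (i) a telescoping sum turns virtual localization into a quantization formula that is the same for every base; and (ii) the non-equivariant limit is read off from this formula, by taking the base to be a point and then a projective line.
\end{abstract}

\maketitle

\section{Introduction}

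The Virasoro Conjecture predicts a sequence of differential equations for the Gromov--Witten invariants of a compact K\"ahler manifold, all built from a single grading operator. It therefore passes from one manifold to another whenever their invariants are related by a transformation that respects gradings. Coates, Givental and Tseng~\cite{CGT} found such a transformation for toric bundles. We first recall the language of their theorem; for background see~\cite{Giv_quantization,CG}.

\subsection{Descendant Potentials and Grading}

Let $Y$ be a compact K\"ahler manifold and $H=H^\bullet(Y;\CC)$, with the Poincar\'e pairing $(\cdot,\cdot)$. Degrees are complex degrees, and odd classes obey the usual sign rule. The \emph{total descendant potential}
\[
\cD_Y=\exp\sum_{g\geq0}\hbar^{g-1}\cF^g_Y,
\qquad
\cF^g_Y=\sum_{m,d}\frac{Q^d}{m!}\big\langle \bt(\psi_1),\dots,\bt(\psi_m)\big\rangle_{g,m,d},
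\]
is regarded as a formal function of the dilaton-shifted variable $\by(z)=\sum_k y_kz^k=\bt(z)-z$. The \emph{grading operator} is
\[
l_0^Y=z\frac{d}{dz}+\frac12+\mu_Y+\frac{c_1(Y)}{z},
\]
where $\mu_Y$ acts on $H^{a,b}(Y)$ by $a-\frac12\dim Y$. Put $l_{-1}=z^{-1}$ and $l_k=l_0(zl_0)^k$. After the addition of suitable constants, the quantizations $\wh{l_k}$, $k\geq-1$, become operators $L_k$ that commute like the vector fields $x^{k+1}d/dx$. The Virasoro Conjecture for $Y$ says that $L_k\cD_Y=0$ for all $k\geq -1$.

\subsection{Loop Group Operators}

A \emph{loop} is a series $M(z)$ of linear maps, between two spaces of equal dimension with pairings, such that $M(-z)^*M(z)=1$. It is \emph{upper} if it is a power series in $z$, and \emph{lower} if it is a power series in $z^{-1}$ with constant term $1$. Such loops have quantizations $\wh M$, defined up to a scalar and recalled in \S\ref{sec:quantization}. As in~\cite{CGT}, a \emph{loop group operator} is a formal product of lower and upper loops, which acts on potentials one factor at a time. It \emph{respects gradings} if conjugation by its factors in turn takes one grading operator to the other.

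\subsection{Toric Bundles}

Let $X$ be a smooth projective toric variety of dimension $r$, with torus $T$ and with $n$ fixed points. Let $B$ be a connected compact K\"ahler manifold, $\cP\to B$ a holomorphic principal $T$-bundle, and
\[
\pi\colon E=\cP\times_TX\longrightarrow B .
\]
The toric bundles of~\cite{CGT}, which are fiberwise quotients of sums of line bundles, have this form. Each fixed point $\alpha\in X^T$ gives a section $E^\alpha\cong B$, and $E^T$ is the union of these $n$ sections. Fix a basis $\lambda=(\lambda_1,\dots,\lambda_r)$ of the character lattice of $T$, so that $H_T^\bullet(\pt)=\CC[\lambda]$. Let $\Lambda_j\in H^{1,1}(B)$ be the first Chern class of the line bundle associated with $\cP$ and $\lambda_j$.

\begin{theorem}\label{thm:main}
We have $\cD_E=\wh M\,\cD_B^{\otimes n}$ for a loop group operator $M$ that respects gradings. One can take
\[
M=S(\Lambda)^{-1}\,R(\Lambda)\,e^{U(\Lambda)/z},
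\]
where the lower loop $S(\lambda)$, the upper loop $R(\lambda)$ and the diagonal matrix $U(\lambda)$ are of size $n\times n$ and depend only on $X$.
\end{theorem}

The first sentence is the main theorem of~\cite{CGT}. As there, the factors of $M$ involve algebraic functions and logarithms of the quantum parameters of the fiber; the ground field is specified in \S\ref{sec:steps}.

\begin{corollary}[\cite{CGT}]\label{cor:virasoro}
The Virasoro Conjectures for $E$ and for $B$ are equivalent.
\end{corollary}

\subsection{Earlier Work}

When $B$ is a point, the equivariant form of Theorem~\ref{thm:main} is due to Givental~\cite{Giv_semisimple,Giv_quantization}. The existence of its non-equivariant limit is his $R$-conjecture, which he proved for a class of Fano toric manifolds and Iritani~\cite{Iritani} proved for all projective toric manifolds. Coates, Givental and Tseng treat a general base. They establish a localization formula for ancestor potentials, and take its limit by means of Brown's mirror theorem~\cite{Brown} and stationary phase asymptotics. Koto~\cite{Koto} studies the corresponding decomposition in genus zero, and Tseng~\cite{Tseng} applies their approach to products. A preprint of OpenAI~\cite{OpenAI} combines their ancestor localization with shift operators to pass Virasoro constraints from a base to a projective bundle that need not split. Liu and Wang~\cite{LiuWang} have posted a proof, which they describe as not yet verified, of the Virasoro Conjecture for all smooth projective varieties. That statement contains Corollary~\ref{cor:virasoro} for projective $B$, but it does not provide the operator $M$.

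We keep the plan of Givental and of~\cite{CGT}: localize, apply quantum Riemann--Roch, and let $\lambda\to0$. The simplification comes from localizing the descendant potential itself. This gives an operator that does not involve the Gromov--Witten theory of $B$, so that its regularity can be tested on bases of our choosing. We need no ancestor potentials, no mirror theorem for $E$, and no oscillating integrals. Both tests have precedents. That higher-genus invariants control the integration constants of an $R$-matrix is familiar from Teleman~\cite{Teleman} and Janda~\cite{Janda}. Counting sections of bundles over $\PP^1$ to produce invertible elements is Seidel's idea~\cite{Seidel}; see~\cite{Iritani_shift} for its role in toric mirror symmetry.

Besides the standard properties of Gromov--Witten invariants, we quote five results: Givental's quantization formulas, virtual localization, quantum Riemann--Roch, generic semisimplicity of the quantum cohomology of $X$, and the value of one Hodge integral. Each is stated where it is used. The first four are also inputs to~\cite{CGT}. We follow that paper in applying the foundational results to K\"ahler targets; the argument itself never requires $B$ to be projective.

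\section{The Proof of Theorem~\ref{thm:main}}

In this section we fix notation and reduce the formula for $\cD_E$ to two propositions, which are proved in \S\ref{sec:localization} and \S\ref{sec:limit}. The grading is checked in \S\ref{sec:grading}.

\subsection{Quantization}\label{sec:quantization}

From now on $Q$ denotes the Novikov variables of $B$. A \emph{potential} is an expression $\cD=\exp\sum\hbar^{g-1}\cF^g$ in which each $\cF^g$ is a series in $Q$ and a Taylor series in $\by$ about some point of $H[\![z]\!]$, the \emph{center}. Its \emph{coefficients} are the derivatives of positive order, at the center, of the $Q^\beta$-terms of the $\cF^g$. We write $\cD\doteq\cD'$ if the coefficients agree. All our potentials satisfy the dilaton equation: $\cF^g(c\by)=c^{2-2g}\cF^g(\by)$, up to an additive constant in genus one. Hence $\doteq$ forgets only a genus-one constant, which is absorbed in the scalar ambiguity of $\wh M$.

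A potential is \emph{finite} if it has finitely many non-zero coefficients for each genus, order and degree $\beta$. It is \emph{tame} if, in addition, the linear and quadratic terms of $\cF^0$ vanish modulo $Q$. For a loop $M$ put
\[
W_M(z,z')=\frac{M(z)^*M(z')-1}{z+z'} .
\]
The operators $\wh M=\exp\wh{\log M}$ obey the following rules; the two formulas are Propositions~5.3 and~7.3 of~\cite{Giv_quantization}.

\begin{enumerate}
\item[(Q1)] If $S$ is lower and $W_S=\sum W_{kl}\,z^{-k-1}(z')^{-l-1}$, then
\[
\big(\wh S^{-1}\cD\big)(\by)=\exp\Big(\frac1{2\hbar}\sum_{k,l}(y_k,W_{kl}\,y_l)\Big)\,\cD\big([S\by]_+\big),
\]
where $[\cdot]_+$ discards negative powers of $z$.

\item[(Q2)] If $R$ is upper, then
\[
\big(\wh R\,\cD\big)(\by)=\big(e^{\hbar\Delta/2}\cD\big)(R^{-1}\by),
\]
where $\Delta$ is the second derivative along $W_R(-z,-z')$, viewed through the pairing as a constant bivector on $H[\![z]\!]$. (The constant term of $R$ acts by linear substitution.)

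\item[(Q3)] Quantization is a projective representation: $\wh{M_1}\wh{M_2}\doteq\wh{M_1M_2}$, and $\wh M\,\wh a\,\wh M^{-1}$ differs from $\wh{MaM^{-1}}$ by a constant for infinitesimally symplectic $a$.
\end{enumerate}

By Wick's theorem, (Q2) expresses $\log\wh R\cD$ as a sum over connected graphs. If $\cD$ is tame, the vertices of $Q$-degree zero are stable, so each coefficient is a finite sum. Thus \emph{upper loops over any $\CC$-algebra act on tame potentials over that algebra}, compatibly with change of scalars.

We use the group law in three situations only: for lower loops, for upper loops acting on tame potentials, and for small loops. Over an $\fm$-adically complete ring, a loop is \emph{small} if it is $1$ modulo $\fm$ and, modulo each power of $\fm$, is a Laurent series in $z$ with a pole of finite order. Small loops act on potentials that are finite modulo each power of $\fm$, because the exponential and Campbell--Hausdorff series converge $\fm$-adically.

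\subsection{The Action of $e^{U/z}$}

Let $K$ be a $\CC$-algebra, and consider a class
\[
U=U'+\sum_j\Lambda_j\log x_j+U''
\]
on $B$. Here $U'$ is a scalar, the $\log x_j$ are formal logarithms of units $x_j\in K$, and $U''\in H^{\mathrm{even}}(B;K)$ has only terms of degree at least $2$. By the string and divisor equations, $\wh{e^{U'/z}}$ fixes $\cD_B$, while the middle term of $U$ acts by
\begin{equation}\label{eq:rescale}
Q^\beta\longmapsto Q^\beta\prod_jx_j^{\Lambda_j\cdot\beta}.
\end{equation}
Likewise the dilaton equation moves the center from $-z$ to $-cz$. As usual, these rules serve as definitions when $U'$, $\log x_j$ and $c-1$ are not infinitesimal.

\begin{lemma}\label{lem:tame}
Let $\by^\circ\in zH^{\mathrm{even}}(B;K)[\![z]\!]$ have invertible leading coefficient $y_1^\circ$. Then $\wh{e^{U/z}}\cD_B$, centered at $\by^\circ$, is a tame potential over $K$. Its formation commutes with change of scalars.
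\end{lemma}

\begin{proof}
By~\eqref{eq:rescale} we may assume that $U=U''$. Then (Q1) expands $\cD_B$ about $[e^{-U/z}\by^\circ]_+=c(-z+\bt)$, where $c\in K^\times$ and every term of $\bt$ has degree at least $2$, counting $\deg z=1$. A marked point raises the virtual dimension by only $1$. So each coefficient is a finite sum of correlators, and the potential is finite.

Modulo $Q$ we have $\cF_B^0(\by)=\int_B\cF^0_{\pt}(\by)$. The string equation for a point shows that $\wh{e^{U/z}}$ leaves this function unchanged. It vanishes to third order along $y_0=0$, since $\dim\Mbar_{0,m}=m-3$.
\end{proof}

\subsection{From the Fiber to the Bundle}

Choose a homogeneous $\CC[\lambda]$-basis $\phi_1,\dots,\phi_n$ of $H_T^\bullet(X)$ and put $\tau=\sum\tau_i\phi_i$. Choose a basis of $H^2(X;\ZZ)$ consisting of ample classes, with integral equivariant lifts $p_i$ and Novikov variables $q_i$. Put
\[
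A=\CC[\lambda][\![q,\tau]\!]\ \subset\ \Aloc=\overline{\CC(\lambda)}[\![q,\tau]\!],
\qquad \fm=(q,\tau).
\]
The fundamental solution of the equivariant theory of $X$ is the lower loop $S$ over $A$ given by
\begin{equation}\label{eq:S}
(a,S(z)b)=(a,b)+\sum_{m,d}\frac{q^d}{m!}\Big\langle a,\tau,\dots,\tau,\frac{b}{z-\psi}\Big\rangle^{X,T}_{0,m+2,d}.
\end{equation}

Write $\partial_j=\partial/\partial\lambda_j$, taken at fixed $q_i$ and $\tau_i$. For a function $f$ of $\lambda$ put
\[
f^\flat=f(\lambda+\Lambda)=\sum_{\nu\in\ZZ_{\geq0}^r}\partial^\nu f\;\frac{\Lambda^\nu}{\nu!}.
\]
The sum is finite, and $f\mapsto f^\flat$ is a ring homomorphism. The Borel construction of $E$ is the pullback of that of $X$ along a map $BT\times B\to BT$ which sends $\lambda$ to $\lambda+\Lambda$. Therefore the $\phi_i$ give a basis of $H_T^\bullet(E)$ over $H^\bullet(B)[\lambda]$. In this basis, products, fiber integrals and restrictions to the fixed locus are obtained from those of $X$ by applying $\flat$. In particular $\flat$ takes loops for $X$ to loops for $E$.

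We record a degree $d\in H_2(E;\ZZ)$ by the monomial $Q^{\pi_*d}\prod q_i^{p_i\cdot d}$. For effective $d$ the exponents $p_i\cdot d$ are bounded below in terms of $\beta=\pi_*d$, because $p_i$ is relatively ample. So the equivariant potential $\cD_E^T$ has coefficients in $A[q^{-1}]$, and it becomes $\cD_E$ at $\lambda=0$. Convergence in the $\fm$-adic topology is always meant for each $\beta$ separately.

\subsection{The Two Steps}\label{sec:steps}

Give $\CC^n$ its standard pairing, and index its coordinates by $\alpha\in X^T$.

\begin{proposition}\label{pro:equivariant}
There are an upper loop $R\colon\CC^n\to H^\bullet_T(X)$ over $\Aloc$ and a diagonal matrix $U=\diag(U_\alpha)$, depending only on $X$, such that for every $B$ and $\cP$
\begin{equation}\label{eq:equivariant}
\wh{S^\flat}\,\cD_E^T\ \doteq\ \wh{R^\flat}\;\wh{e^{U^\flat/z}}\,\cD_B^{\otimes n},
\end{equation}
both sides being centered at $-z$. The $U_\alpha$ contain logarithms, but
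\[
x_{\alpha j}:=\exp(\partial_jU_\alpha)\qquad\text{and}\qquad\delta_\alpha:=\big(R|_{z=0}^{-1}\,1\big)_\alpha
\]
are units of $\Aloc[q^{-1}]$. Thus Lemma~\ref{lem:tame} applies, and both sides are tame.
\end{proposition}

Let $\Bbbk$ be an algebraic closure of $\Frac\CC[\![q,\tau]\!]$, and put $\epsilon=U-\sum_j\lambda_j\partial_jU$.

\begin{proposition}\label{pro:limit}
There is a ring $\cO$, with $A[q^{-1}]\subset\cO\subset\Frac\Aloc$ and stable under the $\partial_j$, such that:
\begin{enumerate}
\item[(a)] setting $\lambda=0$ extends from $A$ to a homomorphism $\cO\to\Bbbk$, written $f\mapsto f|_0$;
\item[(b)] $R$ and $\epsilon$ are defined over $\cO$;
\item[(c)] the $\delta_\alpha$ and $x_{\alpha j}$ are units of $\cO$.
\end{enumerate}
\end{proposition}

Grant these for the moment. Since $\partial_i\partial_jU_\alpha=\partial_ix_{\alpha j}/x_{\alpha j}$, the derivatives of $U$ of order at least $2$ lie in $\cO$. For $f$ defined over $\cO$ put $f(\Lambda)=f^\flat|_0$, and put
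\begin{equation}\label{eq:U}
U_\alpha(\Lambda)=\epsilon_\alpha|_0+\sum_j\Lambda_j\log\big(x_{\alpha j}|_0\big)+\sum_{|\nu|\geq2}(\partial^\nu U_\alpha)|_0\,\frac{\Lambda^\nu}{\nu!}.
\end{equation}
The scalar term here has no effect on $\cD_B$, and matters only for the grading. By Lemma~\ref{lem:tame} and (Q2), each coefficient of the right-hand side of~\eqref{eq:equivariant} is computed by finitely many ring operations in $\cO$. The coefficients of the left-hand side lie in $A[q^{-1}]$. Applying the homomorphism $\cO\to\Bbbk$ therefore gives
\[
\wh{S(\Lambda)}\,\cD_E\ \doteq\ \wh{R(\Lambda)}\;\wh{e^{U(\Lambda)/z}}\,\cD_B^{\otimes n}.
\]
This is the formula in Theorem~\ref{thm:main}.

\section{Fixed-Point Localization}\label{sec:localization}

Here we prove Proposition~\ref{pro:equivariant}. We describe a class $a\in H_T^\bullet(X)$ by its restrictions $a_\alpha$ to the fixed points. Then $(a,b)=\sum_\alpha a_\alpha b_\alpha/e_\alpha$, where $e_\alpha=\prod\chi$ is the product of the weights $\chi$ of $T_\alpha X$. These $r$ weights are linearly independent.

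\subsection{Chains of Legs}

A \emph{leg} $\ell$ from $\alpha$ to $\alpha'$ is a cover $h\colon\PP^1\to X$, of some degree $k\geq1$, of the invariant curve joining $\alpha$ to $\alpha'$, totally ramified over these two points. The tangent weight of $\PP^1$ is $w_\ell=\chi/k$ at the initial end, where $\chi$ is the weight of the curve at $\alpha$, and is $-w_\ell$ at the final end. Put
\[
c_\ell=\frac{q^{h_*[\PP^1]}}{k\;e_T\big((H^0-H^1)(\PP^1,h^*TX)^{\mathrm{mov}}\big)},
\]
where ``mov'' denotes the part of non-zero weight. Define an operator $C_\ell$ by $(a,C_\ell b)=a_\alpha c_\ell b_{\alpha'}$. Its only non-zero matrix entry is $e_\alpha c_\ell$. Reversing $\ell$ replaces $w_\ell$ by $-w_\ell$ and $C_\ell$ by $C_\ell^*$.

A \emph{chain} is a sequence $\ell_1,\dots,\ell_m$ of $m\geq1$ legs, each starting where the previous one ends. Write $w_i$ and $C_i$ for $w_{\ell_i}$ and $C_{\ell_i}$. Both $-w_i$ and $w_{i+1}$ are positive multiples of weights at the same fixed point, so $w_{i+1}-w_i\neq0$. Summing over all chains, define
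\begin{align*}
W(z,z')&=\sum\frac{C_1\cdots C_m}{(z+w_1)(w_2-w_1)\cdots(w_m-w_{m-1})(z'-w_m)},\\
G(z')&=1+\sum\frac{C_1\cdots C_m}{(w_2-w_1)\cdots(w_m-w_{m-1})(z'-w_m)}.
\end{align*}
Finitely many chains contribute to each power of $q$, and $G\equiv1$ modulo $q$.

\begin{lemma}\label{lem:telescope}
$G(z)^*G(z')=1+(z+z')\,W(z,z')$.
\end{lemma}

\begin{proof}
The $m+1$ factors in a denominator of $W$ add up to $z+z'$. So $(z+z')W$ is the sum, over chains and over these factors, of the terms with one factor omitted. Omitting the first factor gives $G(z')-1$. Omitting the last gives $G(z)^*-1$, as one sees by reversing the chain. Omitting an inner factor cuts the chain in two, and these terms give $(G(z)^*-1)(G(z')-1)$.
\end{proof}

Setting $z'=-z$, we see that $G$ is a loop and that $W_G=W$. The coefficients of $G$ are rational in $z$. Expanding them at $z=\infty$ gives a lower loop $G_\infty$, and expanding them at $z=0$ gives a small upper loop $G_0$.

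\subsection{Virtual Localization}

Let $\cD^{\tw}$ be the product over $\alpha$ of the descendant potentials of $E^\alpha$, twisted in the sense of~\cite{CG} by the normal bundle and the inverse equivariant Euler class, with degrees recorded as in $E$. This potential is finite, since $T$ acts trivially on $E^\alpha$.

\begin{proposition}\label{pro:localization}
$\wh{G_\infty^\flat}\,\cD_E^T\doteq\wh{G_0^\flat}\,\cD^{\tw}$.
\end{proposition}

\begin{proof}
A $T$-fixed stable map to $E$ consists of legs, which lie in fibers of $\pi$, and \emph{vertices}, which are the connected components of the rest of the curve. Each vertex is a stable map to some $E^\alpha$. The theorem of Graber and Pandharipande~\cite{GP} expresses an invariant as the sum of the integrals over the fixed loci against the inverse Euler class of the virtual normal bundle. When $B$ is a point this is the usual sum over graphs, weighted by their automorphisms (see also~\cite{Liu}). Each vertex gives a twisted correlator, and each leg gives $c_\ell$. An end of a leg, lying over $\alpha$ and having tangent weight $w$, gives:
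\begin{itemize}
\item the factor $\bt_\alpha(-w)$ if it is a marked point, and $w$ if it is an unmarked smooth point;
\item the insertion $e_\alpha/(w-\psi)$ at a vertex, if it meets that vertex;
\item the factor $e_\alpha/(w+w')$, once for the node, if it meets an end of tangent weight $w'$.
\end{itemize}
We call an end of the first kind \emph{free}. The two possibilities for a free end add up to $\by_\alpha(-w)$.

For general $B$, the legs of a given type are parametrized by $B$, up to their deck transformations. Along a leg $\pi^*TB$ is trivial and has weight zero. It contributes $TB$ for each leg and $-TB$ for each node on a leg, and only to the fixed part of the obstruction theory. So the virtual class of a fixed locus is the product of the virtual classes of the vertices and a copy of $[B]$ for each leg, restricted to the diagonal of $B$ at each of these nodes. The moving parts that produce $c_\ell$, $w$ and $e_\alpha$ become the bundles associated with $\cP$ and the same (fractional) weights as before. Hence the same rules hold with $\flat$ applied to every factor. The factors along a chain are multiplied in $H^\bullet(B)$.

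Now group the legs into maximal chains. A closed cycle of legs contributes a constant in genus one. There are three other possibilities.

A chain with two free ends is a whole connected curve of genus zero. In the expansion at infinity, the coefficient of $z^{-1}$ in $\by(z)/(z-w)$ is $\by(w)$. So these chains contribute $\frac1{2\hbar}\sum(y_k,W^\flat_{kl}y_l)$ to $\log\cD^T_E$, where the $\frac12$ accounts for the choice of orientation. This is the exponent in (Q1) for $G_\infty^\flat$.

Chains with both ends on vertices insert the bivector $W^\flat(-\psi,-\psi')$, with a factor $\hbar$. This is the propagator in (Q2) for $G_0^\flat$.

Chains from a vertex to a free end insert, at $z=\psi$, the coefficient of $(z')^{-1}$ in the expansion at $z'=\infty$ of
\[
W^\flat(-z,z')\,\by(z')=\frac{G^\flat(z)^{-1}G^\flat(z')-1}{z'-z}\,\by(z').
\]
This coefficient is $(G_0^\flat)^{-1}[G_\infty^\flat\by]_+-\by$. Together with the marked points on the vertices, these chains change the argument of $\cD^\tw$ to $(G_0^\flat)^{-1}[G_\infty^\flat\by]_+$.

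By Wick's theorem, the sum over all graphs is therefore
\[
\cD_E^T(\by)\doteq\exp\Big(\frac1{2\hbar}\sum(y_k,W^\flat_{kl}\,y_l)\Big)\,\big(e^{\hbar\Delta/2}\cD^\tw\big)\big((G_0^\flat)^{-1}[G_\infty^\flat\by]_+\big).
\]
By (Q1) and (Q2) this is $\big(\wh{G_\infty^\flat}\big)^{-1}\wh{G_0^\flat}\,\cD^\tw$.
\end{proof}

\subsection{Quantum Riemann--Roch}

Let $b_{2m}$ be the Bernoulli numbers. The theorem of Coates and Givental~\cite[Theorem~1]{CG} concerns the potential of $B$ twisted by a bundle $V$ and a class $\mathbf c=\exp\sum_{k\geq0} s_k\ch_k$. It says that, up to a scalar, this potential is obtained from $\cD_B$ by quantizing
\begin{equation}\label{eq:QRR}
\mathbf c(V)^{-1/2}\exp\Big(\sum_{m\geq1,\,l\geq0}s_{2m-1+l}\frac{b_{2m}}{(2m)!}\ch_l(V)z^{2m-1}\Big)\cdot\exp\Big(\sum_{l\geq1}s_{l-1}\frac{\ch_l(V)}{z}\Big).
\end{equation}
The normal bundle of $E^\alpha$ is a sum of line bundles with equivariant Chern classes $\chi^\flat$, where $\chi$ runs over the weights of $T_\alpha X$. For each summand we take $\sum s_kx^k/k!=-\log(\chi+x)$. This gives
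\begin{equation}\label{eq:twisted}
\cD^\tw\doteq\wh{\Gamma^\flat}\;\wh{e^{\gamma^\flat/z}}\,\cD_B^{\otimes n},
\end{equation}
where $\Gamma\colon\CC^n\to H_T^\bullet(X)$ and $\gamma$ are diagonal, with entries
\[
\Gamma_\alpha=\prod_\chi\chi^{1/2}\exp\Big(-\sum_{m\geq1}\frac{b_{2m}}{2m(2m-1)}\frac{z^{2m-1}}{\chi^{2m-1}}\Big),
\qquad
\gamma_\alpha=\sum_\chi(\chi-\chi\log\chi)+\sum_i(p_i)_\alpha\log q_i .
\]
The scalar term of $\gamma^\flat$ is absent from~\eqref{eq:QRR}, but it acts trivially. By~\eqref{eq:rescale}, the last sum in $\gamma_\alpha$ converts $Q^\beta$ into the monomial that records the corresponding degree in $E^\alpha\subset E$.

\subsection{Birkhoff Factorization}

\begin{proof}[Proof of Proposition~\ref{pro:equivariant}]
Let $u$ be a diagonal matrix with entries in $\fm\subset\Aloc$, to be chosen below. Solving order by order in $\fm$, we factor the small loop $G_0e^{-u/z}$ uniquely as $P^{-1}R'$, where $P=1+O(z^{-1})$, $R'$ is a power series in $z$, and both are $1$ modulo $\fm$. Uniqueness, applied to the involution $M(z)\mapsto (M(-z)^*)^{-1}$, shows that $P$ and $R'$ are small loops. Put
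\[
S'=PG_\infty,\qquad R=R'\,\Gamma,\qquad U=u+\gamma .
\]
Then $x_{\alpha j}$ is $e^{\partial_ju_\alpha}$ times a Laurent monomial in the $q_i$ and the weights, and $\delta_\alpha\equiv e_\alpha^{-1/2}$ modulo $\fm$. So both are units. By Proposition~\ref{pro:localization}, the identity $PG_0=R'e^{u/z}$, equation~\eqref{eq:twisted} and (Q3),
\[
\wh{S'^\flat}\,\cD_E^T
\ \doteq\ \wh{P^\flat}\,\wh{G_0^\flat}\,\cD^\tw
\ \doteq\ \wh{R'^\flat}\,\wh{e^{u^\flat/z}}\,\wh{\Gamma^\flat}\,\wh{e^{\gamma^\flat/z}}\,\cD_B^{\otimes n}
\ \doteq\ \wh{R^\flat}\,\wh{e^{U^\flat/z}}\,\cD_B^{\otimes n}.
\]
The last step uses that $u$ commutes with $\Gamma$.

It remains to choose $u$ so that $S'=S$. Take $B$ to be a point. The right-hand side above is tame, so the genus-zero part of $\wh{S'}\cD^T_X$ has zero Hessian at $-z$. Let $\sigma$ be the coefficient of $z^{-1}$ in $S'1$, so that $[S'(\sigma-z)]_+=-z$. By (Q1), the Hessian of the equivariant $\cF_X^0$ at $\bt=\sigma$ is $W_{S'}$. The coefficient of $z^{-1}$ in $W_{S'}(z,z')$ is $S'(z')-1$. Comparing with~\eqref{eq:S}, we find that $S'=S|_{\tau=\sigma}$.

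Now $\sigma$ is a power series in $q$ and the $u_\alpha$. Modulo $q$ we have $G=1$ and $P=e^{u/z}$, so $\sigma_\alpha\equiv u_\alpha$. By the formal inverse function theorem there is a unique $u$ with $\sigma=\tau$.
\end{proof}

The proof also shows that the coefficients of $S=PG_\infty$, as a series in $q$ and $\tau$, are rational in $z$. Their expansion at $z=0$ is $S_0=PG_0$, and
\begin{equation}\label{eq:R}
R=S_0\,\Gamma\,e^{-u/z}.
\end{equation}

\section{The Non-Equivariant Limit}\label{sec:limit}

We now prove Proposition~\ref{pro:limit} and check the grading. Both rest on one differential equation.

\subsection{The Homogeneity Equation}

Let $\theta=z\partial_z+\sum_j\lambda_j\partial_j$, acting on coordinates in the basis $\phi_i$ and in the standard basis of $\CC^n$. Put $\mu_X\phi_i=(\deg\phi_i-\frac r2)\phi_i$. Let $\rho$ be cup product with $c=c_1^T(X)$, and let $\cE$ be the equivariant quantum product $\bullet$, at the point $\tau$, with $c+\sum(1-\deg\phi_i)\tau_i\phi_i$. Write $\partial_q$ for the derivation $q^d\mapsto(c\cdot d)\,q^d$. The dimension constraint, the divisor equation and the quantum differential equation say that
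\[
\Big(\theta+\partial_q+\sum(1-\deg\phi_i)\tau_i\partial_{\tau_i}\Big)S=[S,\mu_X],
\qquad \partial_qS=\partial_cS-\frac{S\rho}z,
\qquad z\partial_vS=v\bullet S,
\]
where $\partial_v$ differentiates $\tau$ in the direction $v$. Together they give the standard identity
\begin{equation}\label{eq:homS}
(\theta+\mu_X+\cE/z)\circ S=S\circ(\theta+\mu_X+\rho/z).
\end{equation}
This is an identity between rational functions of $z$, so it also holds for $S_0$.

On restrictions to a fixed point $\alpha$, the operator $\theta+\mu_X+\rho/z$ acts as $\theta-\frac r2+\sum\chi/z$. We have $\theta\Gamma_\alpha=\frac r2\Gamma_\alpha$ and $\sum\chi=\gamma_\alpha-\theta\gamma_\alpha$, and also $e^{u/z}\circ\theta\circ e^{-u/z}=\theta+(u-\theta u)/z$. Since $\epsilon=U-\theta U$, its entries lie in $\Aloc$, and~\eqref{eq:R} gives
\begin{equation}\label{eq:homR}
(\theta+\mu_X+\cE/z)\circ R=R\circ(\theta+\epsilon/z).
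\end{equation}
In particular the columns $\Psi_\alpha$ of $\Psi:=R|_{z=0}$ are orthonormal eigenvectors of $\cE$, with eigenvalues $\epsilon_\alpha$.

\subsection{The Ring $\cO$}

The non-equivariant big quantum cohomology of a smooth projective toric variety is convergent and generically semisimple~\cite[Theorem~1.3]{Iritani}. Near a semisimple point, the eigenvalues of multiplication by the Euler field form a coordinate system~\cite[Lecture~3]{Dubrovin}, so they are generically distinct. Hence the discriminant of the characteristic polynomial of $\cE$, which is an element of $A$, does not vanish at $\lambda=0$. Define
\[
A_0=\big\{a/b:\ a,b\in A,\ b|_{\lambda=0}\neq0\big\},
\qquad
\cO=A_0[\epsilon_\alpha,\delta_\alpha:\alpha\in X^T].
\]

\begin{lemma}\label{lem:ring}
The ring $\cO$ is integral over $A_0$ and stable under the $\partial_j$. It contains the entries of $\Psi^{\pm1}$. The $\delta_\alpha$, and the $\epsilon_\alpha-\epsilon_{\alpha'}$ for $\alpha\neq\alpha'$, are units of $\cO$.
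\end{lemma}

\begin{proof}
The $\epsilon_\alpha$ are the roots of a monic polynomial over $A_0$ whose discriminant is a unit. So $A_1=A_0[\epsilon_\alpha:\alpha\in X^T]$ is integral over $A_0$, and the differences of the roots are units of $A_1$. Implicit differentiation shows that $A_1$ is stable under the $\partial_j$.

The primitive idempotents $\iota_\alpha=\prod_{\alpha'\neq\alpha}\frac{\cE-\epsilon_{\alpha'}}{\epsilon_\alpha-\epsilon_{\alpha'}}\,1$ of the quantum product are orthogonal and defined over $A_1$. They form a basis over $A_1$, because $a=\sum_\alpha\tr(a\bullet\iota_\alpha\bullet)\,\iota_\alpha$ for every $a$. The Poincar\'e pairing is perfect over $\CC[\lambda]$, so each $(\iota_\alpha,\iota_\alpha)$ is a unit of $A_1$. From $\sum\delta_\alpha\Psi_\alpha=1=\sum\iota_\alpha$ we get $\iota_\alpha=\delta_\alpha\Psi_\alpha$ and $\delta_\alpha^2=(\iota_\alpha,\iota_\alpha)$. The remaining claims follow from these equations and $\Psi^{-1}=\Psi^*$.
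\end{proof}

A homomorphism to an algebraically closed field extends to any integral extension. This proves part~(a) of Proposition~\ref{pro:limit}. Only $R$ and the $x_{\alpha j}$ remain.

\subsection{Two Test Bases}

For every $B$ and $\cP$, the left-hand side of~\eqref{eq:equivariant} is a tame potential over $\cO$. It remains so after we apply an upper loop defined over $\cO$. We use this observation twice.

\begin{lemma}\label{lem:point}
$R$ is defined over $\cO$.
\end{lemma}

\begin{proof}
We begin with the classical formal diagonalization of~\eqref{eq:homR}. Write $R=\Psi ND$, where $N$ and $D$ are $1+O(z)$, the matrix $D$ is diagonal, and the diagonal entries of $N$ equal $1$. Put $\Theta=\Psi^{-1}(\theta\Psi+\mu_X\Psi)$, which is defined over $\cO$. Then~\eqref{eq:homR} reads
\[
[N,\epsilon]=z\big(\theta N+\Theta N+N\,\theta\log D\big).
\]
The diagonal part says that $\theta\log D=-\diag(\Theta N)$. The off-diagonal part then determines each Taylor coefficient of $N$ from the earlier ones, with divisions only by the units $\epsilon_\alpha-\epsilon_{\alpha'}$. So $N$ is defined over $\cO$. Since $R$ is a loop, $D(-z)D(z)=\big(N(-z)^*N(z)\big)^{-1}$, and so the even part of $\log D$ is defined over $\cO$ too. Thus
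\[
R=R^\circ e^{a},\qquad a=\sum_{k\geq1}a_kz^{2k-1},
\]
where $R^\circ$ is an upper loop over $\cO$ and the $a_k=\diag(a_{k,\alpha})$ are diagonal.

Now take $B$ to be a point. By~\eqref{eq:equivariant}, the potential
\[
\wh{e^a}\,\cD_\pt^{\otimes n}\doteq\big(\wh{R^\circ}\big)^{-1}\wh S\,\cD_X^T
\]
has coefficients in $\cO$. Its center $-z(R^\circ)^{-1}1$ has components $\delta_\alpha(-z+\bt_\alpha)$ with $\bt_\alpha\in z^2\cO[\![z]\!]$. By~\eqref{eq:QRR} for the trivial line bundle over a point, each of its factors is a generating function for Hodge integrals. Let $\EE$ be the Hodge bundle. Differentiating the genus-$g$ part of the $\alpha$th factor with respect to $y_{g-1}$, we find that
\[
\delta_\alpha^{1-2g}\sum_{m\geq0}\frac1{m!}\int_{\Mbar_{g,1+m}}\psi_1^{g-1}\prod_{i=2}^{m+1}\bt_\alpha(\psi_i)\;\exp\Big(\sum_{k\geq1}\frac{(2k)!}{b_{2k}}\,a_{k,\alpha}\ch_{2k-1}\EE\Big)\ \in\ \cO .
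\]
In the $m$th term only Hodge classes of degree at most $2g-1-m$ contribute. So the sum equals a polynomial over $\cO$ in $a_{1,\alpha},\dots,a_{g-1,\alpha}$, plus $\frac{(2g)!}{b_{2g}}a_{g,\alpha}$ times
\[
\int_{\Mbar_{g,1}}\psi_1^{g-1}\ch_{2g-1}\EE
=\frac{(-1)^{g-1}}{(2g-1)!}\int_{\Mbar_{g,1}}\psi_1^{g-1}c_g(\EE)c_{g-1}(\EE)
=\frac{(-1)^{g-1}}{(2g-1)!}\cdot\frac{|b_{2g}|}{2^{2g-1}(2g-1)!!\,2g}.
\]
This evaluation is due to Faber~\cite{Faber}; see also~\cite{FP}. The number is not zero, so $a_{g,\alpha}\in\cO$ by induction on $g$.
\end{proof}

\begin{lemma}\label{lem:line}
Each $x_{\alpha j}$ is a unit of $\cO$.
\end{lemma}

\begin{proof}
Take $B=\PP^1$, and choose $\cP$ with $\Lambda_j=\pm[\pt]$ and $\Lambda_i=0$ for $i\neq j$. By~\eqref{eq:equivariant} and Lemma~\ref{lem:point}, the potential
\[
\wh{e^{U^\flat/z}}\,\cD_{\PP^1}^{\otimes n}\doteq\big(\wh{R^\flat}\big)^{-1}\wh{S^\flat}\,\cD_E^T
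\]
has coefficients in $\cO$. By~\eqref{eq:rescale}, its $\alpha$th factor is $\cD_{\PP^1}$ with $Q$ replaced by $x_{\alpha j}^{\pm1}Q$. This factor is centered at $\delta_\alpha(-z+\bt)$, where every term of $\bt$ has degree at least $2$. Differentiate its genus-zero part twice in the direction $[\pt]$, and take the coefficient of $Q^1$. The dimension constraint forbids insertions of $\bt$, and the dilaton equation contributes $\delta_\alpha^{2-2}=1$. The result is $x_{\alpha j}^{\pm1}\langle\pt,\pt\rangle_{0,2,1}=x_{\alpha j}^{\pm1}$. So both $x_{\alpha j}$ and its inverse lie in $\cO$.
\end{proof}

This completes the proof of Proposition~\ref{pro:limit}.

\subsection{Grading}\label{sec:grading}

The basis $\phi_i$ identifies $H^\bullet(E)$ with $H^\bullet(B)^{\oplus n}$. Let $l_0^B$ act diagonally on this space, and likewise on $H^\bullet(E^T)$, where it is the grading operator. Each $\phi_i$ gives a class of type $(\deg\phi_i,\deg\phi_i)$ on $E$, and $\rho(\Lambda)$ is multiplication by $c_1(E)-\pi^*c_1(B)$. Hence
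\[
l_0^E=l_0^B+\mu_X+\rho(\Lambda)/z .
\]
We have $[\mu_B,\Lambda^\nu]=|\nu|\Lambda^\nu$, and $c_1(B)$ commutes with the $\Lambda_j$. It follows that $[l_0^B,f(\Lambda)]=(\theta f)(\Lambda)$ for every matrix series $f$ in $z$ defined over $\cO$. So~\eqref{eq:homS} and~\eqref{eq:homR} remain true when we evaluate at $\Lambda$ and replace $\theta$ by $l_0^B$. Comparing Taylor coefficients in~\eqref{eq:U} with those of $\epsilon=U-\theta U$ gives also $U(\Lambda)-[\mu_B,U(\Lambda)]=\epsilon(\Lambda)$. Conjugation by the three factors of $M$ therefore acts as follows:
\[
l_0^B\ \xrightarrow{\ e^{U(\Lambda)/z}\ }\ l_0^B+\frac{\epsilon(\Lambda)}z
\ \xrightarrow{\ R(\Lambda)\ }\ l_0^B+\mu_X+\frac{\cE(\Lambda)}z
\ \xrightarrow{\ S(\Lambda)^{-1}\ }\ l_0^E .
\]
Thus $M$ respects gradings, and Theorem~\ref{thm:main} is proved. \qed

\begin{proof}[Proof of Corollary~\ref{cor:virasoro}]
This is the covariance argument of~\cite{Giv_quantization,CGT}. The $L_k$ span a perfect Lie algebra, so they annihilate any common eigenvector. The Virasoro Conjecture thus says that $\cD^{-1}\wh{l_k}\cD$ is independent of $\by$ for every $k$. The factors of $M$ are invertible and commute with $z$, so they carry $l_k^B$ to $l_k^E$. By (Q3) the condition holds for $\cD_E$ if and only if it holds for $\cD_B^{\otimes n}$, that is, for $\cD_B$. The change of center in Lemma~\ref{lem:tame} does not affect the condition: it is a rescaling together with a translation in directions on which the coefficients depend polynomially.
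\end{proof}

\end{document}
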